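\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sinc}{sinc}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\title[Continuum limit for the Calogero--Moser lattice]{Continuum limit for the Calogero--Moser lattice with finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an infinite chain of particles in which every pair interacts through an inverse-square potential (the Calogero--Moser lattice), together with its short-range perturbations. Long waves on such chains are expected to obey the Benjamin--Ono equation, which has so far been justified for a single smooth wave. We prove that, for finite-energy data and on arbitrary time intervals, the rescaled solution converges strongly in $L^2$ to the sum of two counter-propagating Benjamin--Ono waves. Following an idea of Grande for discrete Schr\"odinger equations, we control the derivative in the nonlinearity by a Kato smoothing estimate that is uniform in the mesh size. In our setting this estimate holds for the nonlinear flow and requires no filtering. In order to identify the limit, we also prove that $L^2$ weak solutions of the Benjamin--Ono equation which enjoy the smoothing effect are unique.
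\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In a chain of particles with slowly decaying forces, distant particles contribute to the motion of long waves at leading order, and the effective equation for these waves is nonlocal. The basic model is
\begin{equation}\label{eq:chain}
\ddot q_j=\sum_{m\geq 1}\left[W'(q_{j+m}-q_j)-W'(q_j-q_{j-m})\right],\qquad j\in\Z,
\end{equation}
where $q_j(\tau)$ is the position of the $j$-th particle and $W(d)=d^{-\alpha}$. One is interested in small perturbations of the equilibrium $q_j=j$ with a large wavelength $1/h$. The case $\alpha=2$ is the \emph{Calogero--Moser lattice}, whose hydrodynamics has long been associated with the Benjamin--Ono equation in the physics literature, see \cite{ABW}.

Ingimarson and Pego \cite{IP} derived the long-wave limit of \eqref{eq:chain} formally. For $1<\alpha<3$ they found a fractional KdV equation, which is the Benjamin--Ono equation when $\alpha=2$. Wright \cite{Wright} justified this limit, with explicit error bounds, for $\alpha$ between a threshold close to $3/2$ and $3$. His theorem concerns one wave, moving in one direction, whose profile is a smooth solution of the limit equation. The lattice data must match this profile up to a power of $h$.

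The energy of the chain, however, only controls the $L^2$ norm of the profile, and the Benjamin--Ono equation is globally well-posed in $L^2$ \cite{IK}. It is therefore natural to ask whether the limit holds for all data of finite energy. For the Fermi--Pasta--Ulam (FPU) chain, where only neighbors interact and the limit is KdV, the corresponding question has a longer history. After the work of Schneider and Wayne \cite{SW} on smooth waves, Hong, Kwak and Yang \cite{HKY} treated $H^s$ data with $s>3/4$ and posed the $L^2$ problem. It was recently solved by Koch and Liu \cite{KL}, who obtain global convergence in $H^{-1}$ with a rate. Those proofs rest on multilinear estimates which treat the nonlinearity perturbatively. This is impossible for the Benjamin--Ono equation, whose flow map is not $C^2$ on any Sobolev space \cite{MST}.

Our starting point is the work of Grande \cite{Grande} on a long-range discrete Schr\"odinger equation whose nonlinear term loses derivatives. Building on \cite{KLS,HY}, he recovers the loss through a version of Kato's smoothing effect \cite{Kato} that is uniform in the mesh size, and deduces a strong continuum limit. Since the smoothing effect fails at the critical points of the lattice symbol \cite{IZ}, both the data and the nonlinearity are filtered in \cite{Grande}.

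The goal of this paper is to carry out this program for \eqref{eq:chain}. There are two difficulties. First, we cannot filter the equation, nor deduce the smoothing effect from the linear flow. We obtain it instead from an exact identity for the energy, localized in a frame that moves at the speed of sound. (Moving weighted energies were used for the FPU chain by Mizumachi \cite{Miz} to study solitary waves, and linear smoothing in the moving frame appears in \cite{HKY}.)

Second, the smoothing effect only yields weak solutions in the limit, of the kind constructed by Ginibre and Velo \cite{GV}. To our knowledge, their uniqueness was not known. In $L^2$, uniqueness has been proved among limits of smooth solutions \cite{IK}, or under a condition on a gauge transform of the solution \cite{MP}. The unconditional result of Mo\c{s}incat and Pilod \cite{MoP} requires $H^s$ with $s>3-\sqrt{33/4}$. We prove the missing uniqueness theorem with the help of G\'erard's explicit formula \cite{Gerard}.

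\subsection{Statement of results}

As in \cite{KLS}, only the tail of the interaction will matter. Let $\frac32<\alpha<3$ and let $W\in C^4([\frac12,\infty))$ satisfy
\begin{equation}\label{eq:W}
\begin{gathered}
|W^{(k)}(d)|\lesssim d^{-\alpha-k}\quad (1\leq k\leq 4),\qquad W''(m)>0\quad (m=1,2,\dots),\\
\lim_{m\to\infty}m^{\alpha+2}\,W''(m)=J_\infty>0 .
\end{gathered}
\end{equation}
We set $J_m=m^2W''(m)$, $B_m=\frac12m^3W'''(m)$ and
\begin{equation}\label{eq:constants}
c=\Big(\sum_{m\geq1}J_m\Big)^{1/2},\qquad \lambda=\frac1{2c}\sum_{m\geq1}B_m,\qquad
\kappa=\frac{J_\infty}{2c}\int_0^\infty\frac{1-\sinc^2(\sigma/2)}{\sigma^{\alpha}}\,d\sigma,
\end{equation}
where $\sinc\theta=\sin\theta/\theta$. For the Calogero--Moser lattice, $c=\pi$, $\lambda=-\pi$ and $\kappa=\frac12$.

Given $h>0$, let $\eps=h^{\alpha-1}$. We describe the chain by two step functions $R$ and $P$:
\begin{equation}\label{eq:scaling}
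q_{j+1}(\tau)-q_j(\tau)=1+\eps R(h^\alpha\tau,x),\qquad \dot q_j(\tau)=\eps P(h^\alpha\tau,x),\qquad x\in[hj,hj+h).
\end{equation}
We write $t=h^\alpha\tau$. The rescaled energy is comparable to $\norm R_2^2+\norm P_2^2$, see Lemma~\ref{lem:global}. Our first result is the uniform smoothing effect.

\begin{thm}[Smoothing effect]\label{thm:smoothing}
Let $\frac32<\alpha<3$ and $M\geq1$. There exists $h_0=h_0(M)>0$ such that, for $h\leq h_0$ and $\norm{R(0)}_2+\norm{P(0)}_2\leq M$, the chain has a unique global solution $(R,P)\in C^1(\R,L^2\times L^2)$ with $\eps\norm{R}_\infty<\frac12$. It satisfies $\norm{R(t)}_2+\norm{P(t)}_2\lesssim M$. Moreover, if $(\wt R,\wt P)(t,x)=(R,P)(t,x+ct/\eps)$, then for all $T>0$ and $y\in\R$,
\begin{equation}\label{eq:smoothing}
\int_{-T}^T\int_y^{y+1}\Bigg[\frac{|\wt P+c\wt R|^2}{\eps}+\int_h^1\frac{|\wt P(t,x+\sigma)-\wt P(t,x)|^2}{\sigma^\alpha}\,d\sigma\Bigg]dx\,dt\lesssim_M 1+T .
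\end{equation}
\end{thm}

\begin{rk}
The second term in \eqref{eq:smoothing} is a local gain of $\frac{\alpha-1}2$ derivatives. The first term shows that waves moving to the left are invisible in a frame moving to the right.
\end{rk}

\begin{rk}
Let us explain why no filter is needed. For the Calogero--Moser lattice the dispersion relation is $\pi k-\frac12k|k|$ on $[-\pi,\pi]$. The group velocity relative to our frame is $-|k|$, which vanishes only at $k=0$, exactly as in the continuous problem.
\end{rk}

The limit equations for the right-moving and left-moving waves are
\begin{equation}\label{eq:limit}
\pa_tu_\pm=\pm\,\pa_x\left(\kappa|D|^{\alpha-1}u_\pm-\lambda u_\pm^2\right).
\end{equation}
By a \emph{weak solution} on $[-T,T]$ we mean a real-valued, weakly continuous function $u:[-T,T]\to L^2(\R)$ which satisfies the time-integrated equation in $H^{-3}(\R)$. When $\alpha=2$ and $\lambda\neq0$, the function $u(t,x)=\frac\lambda\kappa u_\pm(\pm t/\kappa,x)$ solves the Benjamin--Ono equation
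\begin{equation}\label{eq:BO}
\pa_tu=\pa_x\left(|D|u-u^2\right).
\end{equation}
We denote by $\Phi_t$ the flow of \eqref{eq:BO} on $L^2(\R)$, see Theorem~\ref{thm:IK}.

\begin{thm}[Uniqueness]\label{thm:unique}
Let $u$ be a weak solution of \eqref{eq:BO} on $[-T,T]$ such that
\begin{equation}\label{eq:kato}
\sup_{y\in\R}\norm u_{L^2_TH^{1/2}(y,y+1)}<\infty .
\end{equation}
Then $u(t)=\Phi_tu(0)$ for all $|t|\leq T$. The same conclusion holds if \eqref{eq:kato} is replaced by the weaker condition
\begin{equation}\label{eq:L4}
\norm u_{L^2_TL^4(y,y+1)}<\infty\ \text{ for all }y,\qquad \lim_{|y|\to\infty}\norm u_{L^2_TL^4(y,y+1)}=0 .
\end{equation}
\end{thm}

\begin{rk}
Condition \eqref{eq:L4} holds whenever $u\in L^2_TL^4_x$. We assume neither strong continuity in time nor an energy inequality. We make no claim about weak solutions that violate \eqref{eq:L4}.
\end{rk}

Now consider a family of solutions $(R_h,P_h)$ with initial data bounded in $L^2\times L^2$. Their \emph{profiles} are
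\begin{equation}\label{eq:profiles}
w_h^\pm(t,x)=\tfrac12\left(R_h\mp c^{-1}P_h\right)(t,x\pm ct/\eps),
\end{equation}
so that $R_h(t,x)=w_h^+(t,x-ct/\eps)+w_h^-(t,x+ct/\eps)$. The following is our main result.

\begin{thm}[Continuum limit]\label{thm:main}
Suppose that $W$ satisfies \eqref{eq:W} with $\alpha=2$, and that $\lambda\neq0$. For instance, let $W(d)=d^{-2}$. Let $f_\pm\in L^2(\R)$ be real-valued, and let $u_\pm\in C(\R,L^2)$ be the solutions of \eqref{eq:limit} with data $f_\pm$ given by the Benjamin--Ono flow. Let $T>0$ be arbitrary.
\begin{enumerate}[(i)]
\item If $w_h^\pm(0)\rightharpoonup f_\pm$ weakly in $L^2$ as $h\to0$, then $w_h^\pm(t)\rightharpoonup u_\pm(t)$ weakly in $L^2$, uniformly for $|t|\leq T$, and $w_h^\pm\to u_\pm$ strongly in $L^2_{\rm loc}(\R^2)$.
\item If $w_h^\pm(0)\to f_\pm$ strongly in $L^2$, then
\[
\sup_{|t|\leq T}\norm{w_h^\pm(t)-u_\pm(t)}_{L^2(\R)}\xrightarrow{\ h\to0\ }0 .
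\]
\end{enumerate}
\end{thm}

\begin{rk}
Part (ii) applies to the cell averages of any pair $(R^0,P^0)\in L^2\times L^2$. In the original variables, it describes a disturbance of size $h^{1/2}$ in $\ell^2$ up to an error $o(h^{1/2})$, for $|\tau|\leq Th^{-2}$. Part (i) shows that oscillations at the scale of the lattice do not affect the long waves, even if they carry a fixed fraction of the energy. Unlike \cite{Wright}, we do not obtain a rate.
\end{rk}

For the other exponents we have the following partial result.

\begin{thm}\label{thm:alpha}
Suppose that $W$ satisfies \eqref{eq:W} with $\frac32<\alpha<3$.
\begin{enumerate}[(i)]
\item Every sequence $h\to0$ has a subsequence along which $w_h^\pm$ converge, in the two senses of Theorem~\ref{thm:main}(i), to global weak solutions $u_\pm$ of \eqref{eq:limit}. These satisfy $\sup_y\norm{u_\pm}_{L^2_TH^{(\alpha-1)/2}(y,y+1)}<\infty$ for every $T$.
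\item If $U_\pm\in C([-T,T],H^3)$ solve \eqref{eq:limit} and $w_h^\pm(0)\to U_\pm(0)$ in $L^2$, then $w_h^\pm\to U_\pm$ in $C([-T,T],L^2)$.
\end{enumerate}
\end{thm}

\begin{rk}
We do not prove uniqueness of the limits in (i) when $\alpha\neq2$. See \cite{MZ} for recent work on uniqueness in $L^2$ for fractional KdV equations.
\end{rk}

\subsection{Outline}

In Section 2 we study the discrete model and prove the smoothing effect. In Section 3 we prove a stability estimate for the Benjamin--Ono flow and deduce Theorem~\ref{thm:unique}. These two sections are independent. In Section 4 we combine them to obtain the continuum limit.

\subsection{Notation}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $W$, and we indicate further dependence by subscripts. Such constants never depend on $h$. We use $\norm\cdot_p$ for the $L^p(\R)$ norm, $L^p_T$ for $L^p([-T,T])$, $\langle x\rangle=(1+x^2)^{1/2}$, and $\ip fg=\int fg\,dx$ without complex conjugation. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and $D=-i\pa_x$. Sums over $m$ run over $m\geq1$. The main parameters are:
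\begin{itemize}
\item $\alpha$: decay exponent of the potential.
\item $h$: mesh size.
\item $\eps=h^{\alpha-1}$: amplitude of the waves.
\item $c/\eps$: speed of sound in the rescaled variables.
\end{itemize}

\section{The discrete model}

\subsection{Definitions on the lattice}

Let $L^2_h$ be the space of real functions in $L^2(\R)$ which are constant on each cell $[hj,hj+h)$. We define differences and averages by
\[
\delta_mg(x)=g(x+mh)-g(x),\qquad A_mg(x)=\frac1m\sum_{l=0}^{m-1}g(x+lh).
\]
Note that $A_1$ is the identity. For $g\in L^2_h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bernstein}
\norm{A_mg}_2\leq\norm g_2,\qquad\norm{A_mg}_\infty\leq(mh)^{-1/2}\norm g_2 .
\end{equation}
Let $V_m(\rho)=W(m+m\rho)-W(m)-mW'(m)\rho$, and set
\[
\rho_m=A_mR,\qquad e_m=\eps^{-2}V_m(\eps\rho_m),\qquad F_m=\eps^{-1}V_m'(\eps\rho_m).
\]
Since $q_{j+m}-q_j=m+m\eps\rho_m$, the system \eqref{eq:chain} becomes
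\begin{equation}\label{eq:system}
\pa_tR=\frac{\delta_1P}{\eps h},\qquad\pa_tP(x)=\frac1\eps\sum_m\frac{F_m(x)-F_m(x-mh)}{mh}.
\end{equation}
In particular, $\pa_te_m=F_m\,\delta_mP/(\eps mh)$.

By \eqref{eq:W} we have $J_m\sim m^{-\alpha}$, and $|V_m^{(k)}(\rho)|\lesssim m^{-\alpha}$ for $|\rho|\leq\frac12$ and $2\leq k\leq4$. Hence, as long as $\eps\norm R_\infty\leq\frac12$,
\begin{equation}\label{eq:taylor}
\begin{split}
e_m&=\tfrac12J_m\rho_m^2+O(\eps m^{-\alpha}|\rho_m|^3),\\
F_m&=J_m\rho_m+\eps B_m\rho_m^2+O(\eps^2m^{-\alpha}|\rho_m|^3),\qquad |B_m|\lesssim m^{-\alpha}.
\end{split}
\end{equation}

The dispersion relation of the linearized chain is
\[
\Omega(k)=k\,\Big(\sum_mJ_m\sinc^2(mk/2)\Big)^{1/2}.
\]
We only need its behavior at the origin, which was computed for power laws in \cite{IP}.

\begin{lem}\label{lem:symbol}
As $k\to0$, we have $\Omega(k)=ck-\kappa k|k|^{\alpha-1}+o(|k|^\alpha)$.
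\end{lem}

\begin{proof}
Let $\Gamma(\sigma)=\sigma^{-\alpha}(1-\sinc^2(\sigma/2))$. Then
\[
|k|^{1-\alpha}\left(c^2-k^{-2}\Omega(k)^2\right)=|k|\sum_mm^\alpha J_m\,\Gamma(m|k|).
\]
Since $1<\alpha<3$, the function $\Gamma$ has a nonincreasing integrable majorant on $(0,\infty)$. By dominated convergence, the right-hand side tends to $J_\infty\int_0^\infty\Gamma=2c\kappa$. The claim follows by taking square roots.
\end{proof}

\subsection{Local energy}

Given a bounded weight $a(t,x)$, we define
\[
\E_a=\int\Big[\frac12aP^2+\sum_m\frac{a(x)+a(x+mh)}2\,e_m\Big]dx,\qquad\overline P_m(x)=\frac{P(x)+P(x+mh)}2 .
\]

\begin{lem}\label{lem:identity}
Let $a\in C^1(\R,L^\infty)$, and let $(R,P)$ be a $C^1$ solution of \eqref{eq:system} in $L^2_h\times L^2_h$ with $\eps\norm R_\infty<\frac12$. Then
\begin{equation}\label{eq:identity}
\frac d{dt}\E_a=\E_{\pa_ta}-\frac1\eps\sum_m\int\frac{\delta_ma}{mh}\,F_m\overline P_m\,dx .
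\end{equation}
\end{lem}

\begin{proof}
Write $g^+=g(\cdot+mh)$. After a change of variables, the $m$-th interaction contributes
\[
\frac1{\eps mh}\int F_m\Big[aP-a^+P^++\frac{a+a^+}2(P^+-P)\Big]dx
\]
to $\frac d{dt}\E_a-\E_{\pa_ta}$. The bracket equals $-(a^+-a)\overline P_m$. All series converge absolutely by \eqref{eq:taylor}.
\end{proof}

The quadratic part of the total energy $\E_1$ is $\frac12\norm{(R,P)}_h^2$, where
\begin{equation}\label{eq:norm}
\norm{(R,P)}_h^2=\norm P_2^2+\ip{\mathcal J_hR}R,\qquad\mathcal J_h=\sum_mJ_mA_m^*A_m .
\end{equation}
The operator $\mathcal J_h$ is a Fourier multiplier. Its symbol lies in $[J_1,c^2]$ and tends to $c^2$ pointwise as $h\to0$. Thus $\norm\cdot_h$ is a Hilbert norm on $L^2\times L^2$, equivalent to the usual one uniformly in $h$.

\begin{lem}\label{lem:global}
Let $\norm{R(0)}_2+\norm{P(0)}_2\leq M$ and let $h\leq h_0(M)$. Then \eqref{eq:system} has a unique global solution with $\eps\norm R_\infty<\frac12$. For all $t$, it satisfies $\norm{R(t)}_2+\norm{P(t)}_2\lesssim M$ and
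\begin{equation}\label{eq:almost}
\norm{(R,P)(t)}_h^2=2\E_1+O(h^{\alpha-\frac32}M^3)=\norm{(R,P)(0)}_h^2+O(h^{\alpha-\frac32}M^3).
\end{equation}
\end{lem}

\begin{proof}
For fixed $h$, the vector field in \eqref{eq:system} is Lipschitz on the open subset $\{\eps\norm R_\infty<\frac12\}$ of $L^2_h\times L^2_h$. The energy $\E_1$ is conserved by \eqref{eq:identity}. By \eqref{eq:bernstein} and \eqref{eq:taylor},
\[
\eps\norm R_\infty\leq h^{\alpha-\frac32}\norm R_2,\qquad\left|2\E_1-\norm{(R,P)}_h^2\right|\lesssim h^{\alpha-\frac32}\norm R_2^3 .
\]
Since $\alpha>\frac32$, a continuity argument shows that for small $h$ the norm remains $O(M)$ and $\eps\norm R_\infty\leq\frac14$. Hence the solution is global and \eqref{eq:almost} holds.
\end{proof}

\subsection{Smoothing effect}

We now show that the right-hand side of \eqref{eq:identity} has a sign, up to controllable errors, if the weight is increasing and travels at the speed of sound.

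\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
By Lemma~\ref{lem:global}, it only remains to prove \eqref{eq:smoothing}. Fix $y\in\R$ and let
\[
a=\arctan(x-y-ct/\eps),\qquad\omega=\pa_xa,\qquad\omega_m(x)=\frac{\delta_ma(x)}{mh}=\frac1{mh}\int_0^{mh}\omega(x+\sigma)\,d\sigma .
\]
Then $\pa_ta=-c\omega/\eps$ and $\omega_m>0$. Moreover, $\omega_m\sim\omega$ pointwise when $mh\leq2$. We will bound the time integral of
\[
Q(t)=\frac1\eps\sum_mm^{-\alpha}\int\omega_m\left[(\overline P_m+c\rho_m)^2+(\delta_mP)^2\right]dx .
\]

{\bf Step 1: Completing the square.} Since $\omega$ and $\pa_x^2\omega$ are bounded,
\begin{equation}\label{eq:quadrature}
\Big|\frac{\omega(x)+\omega(x+mh)}2-\omega_m(x)\Big|+\Big|\frac{\omega_m(x)+\omega_m(x-mh)}2-\omega(x)\Big|\lesssim\min\{1,m^2h^2\}.
\end{equation}
These errors are summable in the sense that
\begin{equation}\label{eq:sum}
\sum_mm^{-\alpha}\min\{1,m^2h^2\}\lesssim h^{\alpha-1}=\eps ,
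\end{equation}
because $1<\alpha<3$. We use $c=\sum_mJ_m/c$ to distribute the kinetic energy among the interactions. As $\frac12(P(x)^2+P(x+mh)^2)=\overline P_m^2+\frac14(\delta_mP)^2$, we obtain
\[
c\,\E_\omega=\sum_m\int\omega_m\Big[\frac{J_m}{2c}\Big(\overline P_m^2+\frac14(\delta_mP)^2\Big)+c\,e_m\Big]dx+O(\eps M^2).
\]
We insert this and \eqref{eq:taylor} in \eqref{eq:identity}. The quadratic terms of the $m$-th interaction add up to
\[
\frac{J_m}{2c}\Big(\overline P_m^2+\frac14(\delta_mP)^2\Big)+\frac{cJ_m}2\rho_m^2+J_m\rho_m\overline P_m=\frac{J_m}{2c}\Big[(\overline P_m+c\rho_m)^2+\frac14(\delta_mP)^2\Big].
\]
Therefore there exists $c_0>0$ such that
\begin{equation}\label{eq:step1}
\frac d{dt}\E_a+c_0Q\lesssim M^2+\sum_mm^{-\alpha}\int\omega_m\left(|\rho_m|^3+|\overline P_m|^3\right)dx .
\end{equation}

{\bf Step 2: The cubic terms.} We have $|\rho_m|^3\lesssim|\overline P_m+c\rho_m|^3+|\overline P_m|^3$. By \eqref{eq:bernstein}, $\norm{\overline P_m+c\rho_m}_\infty\lesssim Mh^{-1/2}$, so the first of these terms contributes $O(Mh^{\alpha-3/2}Q)$ to \eqref{eq:step1}. For the second one, convexity and \eqref{eq:quadrature}--\eqref{eq:sum} give
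\[
\sum_mm^{-\alpha}\int\omega_m|\overline P_m|^3\,dx\lesssim\int(\omega+\eps)|P|^3\,dx\lesssim\int\omega|P|^3\,dx+h^{\alpha-\frac32}M^3 .
\]

Let $k$ be an integer with $kh\leq1$. Since $k^{-1}\leq k^{\alpha-1}l^{-\alpha}$ for $1\leq l\leq k$,
\[
\int\omega|P-A_kP|^2\,dx\leq\frac1k\sum_{l=1}^{k-1}\int\omega|\delta_lP|^2\,dx\lesssim(kh)^{\alpha-1}Q .
\]
Together with the $L^\infty$ bound in \eqref{eq:bernstein}, this shows that, whenever $2kh\leq1$,
\[
\int\omega|A_kP-A_{2k}P|^3\,dx\lesssim M(kh)^{\alpha-\frac32}Q .
\]
Now let $k$ be a power of $2$ with $kh\leq1$, and write
\[
P=(A_1P-A_2P)+\dots+(A_{k/2}P-A_kP)+A_kP .
\]
We use the triangle inequality in $L^3(\omega\,dx)$ and sum a geometric series, which is possible as $\alpha>\frac32$. This yields
\[
\int\omega|P|^3\,dx\lesssim M(kh)^{\alpha-\frac32}Q+(kh)^{-\frac12}M^3 .
\]
Choose $k$ with $\ell/2<kh\leq\ell$, where $\ell=\ell(M)\leq1$ is small, and take $h_0\leq\ell$. Then all multiples of $Q$ can be absorbed into the left-hand side of \eqref{eq:step1}. Since $|\E_a|\lesssim M^2$, we conclude that
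\begin{equation}\label{eq:Q}
\int_{-T}^TQ(t)\,dt\lesssim_M1+T .
\end{equation}

{\bf Step 3: Conclusion.} If $x-ct/\eps\in(y,y+1)$ and $mh\leq2$, then $\omega_m(x)\gtrsim1$. Since $P+cR=(\overline P_1+c\rho_1)-\frac12\delta_1P$, the term $m=1$ of $Q$ controls the first term in \eqref{eq:smoothing}. If $mh\leq\sigma\leq(m+1)h$, the step function $P$ satisfies
\[
|P(x+\sigma)-P(x)|^2\leq|\delta_mP(x)|^2+|\delta_{m+1}P(x)|^2 .
\]
The integral of $\sigma^{-\alpha}$ over this range is at most $\eps^{-1}m^{-\alpha}$. Thus \eqref{eq:Q} controls the second term as well.
\end{proof}

\section{Uniqueness for the continuous model}

We do not estimate the difference of two weak solutions. We show instead that a solution satisfying \eqref{eq:L4} is a limit of smooth functions which solve \eqref{eq:BO} up to a small error in $L^1_TH^{-1}$. We then prove that the flow is stable under such errors, provided that it is observed in a very weak way.

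\subsection{The explicit formula}

We rely on two known results.

\begin{thm}[Ionescu--Kenig \cite{IK}]\label{thm:IK}
For every $r\geq0$ and $T>0$, the solution map of \eqref{eq:BO} for real data in $H^\infty$ extends uniquely to a continuous map $v\mapsto(\Phi_tv)_{|t|\leq T}$ from real $H^r(\R)$ to $C([-T,T],H^r(\R))$. Moreover, $\norm{\Phi_tv}_2=\norm v_2$.
\end{thm}

By continuity, $\Phi_t$ is a group on $L^2$. Let $\Pi$ be the projection onto nonnegative frequencies, $\Pi_-=1-\Pi$ and $L^2_+=\Pi L^2$. Each $g\in L^2_+$ extends to the holomorphic function $g(z)=\frac1{2\pi}\int_0^\infty e^{iz\xi}\widehat g(\xi)\,d\xi$ on the upper half-plane. On $L^2_+$ we define $G$ by $\widehat{Gg}=i\pa_\xi\widehat g$ for $\xi>0$. We also set $T_vg=\Pi(vg)$ and $I_+(g)=\widehat g(0^+)$.

\begin{thm}[G\'erard \cite{Gerard}]\label{thm:gerard}
Let $v\in H^2(\R)$ be real-valued, $s\in\R$ and $\operatorname{Im}z>0$. The operator $G-2sD+2sT_v-z$ is a bijection from $\{g\in L^2_+: e^{is\xi^2}\widehat g\in H^1(0,\infty)\}$ onto $L^2_+$, and
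\[
(\Pi\Phi_sv)(z)=\frac1{2\pi i}\,I_+\left[(G-2sD+2sT_v-z)^{-1}\Pi v\right].
\]
\end{thm}

\subsection{Comparison estimates}

The next estimate is the key to Theorem~\ref{thm:unique}. Its constant depends on the data only through their $L^2$ norms. Related resolvent bounds were used by Chen \cite{Chen} to extend G\'erard's formula to $L^2$.

\begin{prop}\label{prop:lipschitz}
Let $M,s_1\geq1$. There exists $\eta_0=\eta_0(M,s_1)$ with the following property. For $\eta\geq\eta_0$, $s\in[1,s_1]$, and real $v_1,v_2\in H^2$ with $\norm{v_1}_2,\norm{v_2}_2\leq M$,
\[
\left|(\Pi\Phi_sv_1)(i\eta)-(\Pi\Phi_sv_2)(i\eta)\right|\lesssim_{M,s_1,\eta}\norm{v_1-v_2}_{H^{-1}} .
\]
\end{prop}

\begin{proof}
Let $z=i\eta$ with $\eta\geq s_1$. In this proof $\lesssim$ involves absolute constants, while $C$ denotes constants that depend on $M$, $s_1$ and $\eta$.

{\bf Step 1: The free resolvent.} Let $K=(x-2sD-z)^{-1}$ on $L^2(\R)$. Solving a first-order ODE, either in $x$ or in $\xi$, we find
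\begin{align*}
Kg(x)&=\frac i{2s}\int_x^\infty e^{i[(x-z)^2-(x'-z)^2]/(4s)}\,g(x')\,dx',\\
\widehat{Kg}(\xi)&=i\int_\xi^\infty e^{iz(\xi'-\xi)+is(\xi'^2-\xi^2)}\,\widehat g(\xi')\,d\xi' .
\end{align*}
The kernel of $K$ is bounded by $\frac1{2s}e^{-\eta|x-x'|/(2s)}$. Let $K^t=(x+2sD-z)^{-1}$ be the transpose of $K$ with respect to $\ip\cdot\cdot$. By Young's inequality,
\begin{equation}\label{eq:K}
K,\ K^t\ \text{and}\ [x,K^t]\ \text{map }L^2\text{ to }L^2\cap L^\infty\text{ with norm }O(\eta^{-1/2}),
\end{equation}
and $\norm{K^t1}_\infty\leq\eta^{-1}$.

Set $S=\Pi K$. The second formula for $K$ shows that $Sg=\Pi K\Pi g=(G-2sD-z)^{-1}\Pi g$ and that
\begin{equation}\label{eq:n0}
I_+(Sg)=\ip g{n_0},\qquad n_0(x)=i\int_0^\infty e^{i(z-x)\xi+is\xi^2}\,d\xi .
\end{equation}
For $\xi<0$ it gives $\widehat{K\Pi g}(\xi)=e^{\eta\xi-is\xi^2}I_+(Sg)$. Since $\norm{n_0}_2\lesssim\eta^{-1/2}$ and $Sg=K\Pi g-\Pi_-K\Pi g$, it follows that
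\begin{equation}\label{eq:S}
\norm{Sg}_2+\norm{Sg}_\infty+|I_+(Sg)|\lesssim\eta^{-1/2}\norm g_2 .
\end{equation}

Integrating the $\xi$-derivative of the exponential in \eqref{eq:n0}, we get $(x+2sD-z)n_0=1$. As $n_0$ and $Dn_0$ are bounded and square integrable,
\begin{equation}\label{eq:n0bound}
\norm{\langle x\rangle n_0}_\infty+\norm{n_0}_{H^1}\leq C .
\end{equation}
The homogeneous equation has no nonzero bounded solution, and hence $K^t1=n_0$.

{\bf Step 2: The solution in G\'erard's formula.} Let $v\in H^2$ be real with $\norm v_2\leq M$, and let $\psi=(G-2sD+2sT_v-z)^{-1}\Pi v$. Then
\[
\psi=Sg,\qquad g=v(1-2s\psi)\in L^2 .
\]
By \eqref{eq:S}, $\norm g_2\leq M+O(s_1M\eta^{-1/2})\norm g_2$. If $\eta_0$ is large, we deduce that $\norm g_2\leq2M$. Taking into account the jump of $\widehat\psi$ at the origin, the equation for $\psi$ reads
\[
(x-2sD-z)\psi=\Pi g+\frac i{2\pi}I_+(\psi)
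\]
in the sense of distributions on $\R$. This identity and \eqref{eq:S} yield
\begin{equation}\label{eq:psi}
\norm\psi_\infty+\norm{\langle x\rangle^{-1}\pa_x\psi}_2\leq C .
\end{equation}

{\bf Step 3: The dual solution.} The transpose of $S$ is $S^t=K^t\Pi_-$. We claim that the equation
\begin{equation}\label{eq:n}
n=n_0-2sS^t(vn)
\end{equation}
has a solution with
\begin{equation}\label{eq:nbound}
\norm{\langle x\rangle n}_\infty+\norm n_{H^1}\leq C .
\end{equation}
Let $n$ be any function with $N:=\norm{\langle x\rangle n}_\infty<\infty$, and put $\theta=\Pi_-(vn)$. Then $\norm{\langle x\rangle vn}_2\leq MN$. Differentiating $\widehat\theta$, we find $x\theta=\Pi_-(xvn)+\gamma$, where $\gamma$ is a constant with $|\gamma|=\frac1{2\pi}|\int vn|\lesssim MN$. Consequently,
\begin{equation}\label{eq:xK}
xK^t\theta=K^t\Pi_-(xvn)+\gamma K^t1+[x,K^t]\theta .
\end{equation}
By \eqref{eq:K}, we obtain $\norm{\langle x\rangle K^t\theta}_\infty\lesssim\eta^{-1/2}MN$. Hence, for large $\eta_0$, a Neumann series gives a solution of \eqref{eq:n} with $N\leq C$.

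Since $K^t1=n_0\in L^2$, the identity \eqref{eq:xK} also gives $\norm{\langle x\rangle K^t\theta}_2\leq C$. Therefore
\[
2sDK^t\theta=\theta-(x-z)K^t\theta
\]
is bounded in $L^2$. Together with \eqref{eq:n0bound}, this proves \eqref{eq:nbound}.

{\bf Step 4: Conclusion.} Let $\psi_j,g_j$ be the functions of Step 2 for $v_j$, and let $n$ be the function of Step 3 for $v_1$. The difference $g=g_1-g_2$ satisfies
\[
g+2sv_1Sg=(v_1-v_2)(1-2s\psi_2).
\]
Using \eqref{eq:n0} and \eqref{eq:n},
\[
I_+(\psi_1-\psi_2)=\ip g{n+2sS^t(v_1n)}=\ip{g+2sv_1Sg}n=\ip{v_1-v_2}{(1-2s\psi_2)\,n}.
\]
The decay of $n$ in \eqref{eq:nbound} compensates for the weight in \eqref{eq:psi}, so that $\norm{(1-2s\psi_2)n}_{H^1}\leq C$. The result now follows from Theorem~\ref{thm:gerard}.
\end{proof}

Let $X(v)=\pa_x(|D|v-v^2)$. The usual telescoping argument from the error analysis of one-step schemes turns Proposition~\ref{prop:lipschitz} into a stability estimate.

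\begin{lem}\label{lem:stability}
Let $v:[0,T]\to H^3$ be real-valued and Lipschitz, with $\norm{v(t)}_2\leq M$. For $\eta\geq\eta_0(M,T+1)$ and $t\in[0,T]$,
\[
\left|(\Pi\Phi_{T+1-t}v(t))(i\eta)-(\Pi\Phi_{T+1}v(0))(i\eta)\right|\lesssim_{M,T,\eta}\int_0^T\norm{\pa_tv-X(v)}_{H^{-1}}dt' .
\]
\end{lem}

\begin{proof}
Let $\Psi(t)=(\Pi\Phi_{T+1-t}v(t))(i\eta)$ and $0\leq t_1<t_2\leq T$. We apply Proposition~\ref{prop:lipschitz} with $s=T+1-t_2$. By the group property,
\[
|\Psi(t_2)-\Psi(t_1)|\lesssim_{M,T,\eta}\norm{v(t_2)-\Phi_{t_2-t_1}v(t_1)}_{H^{-1}} .
\]
The difference on the right-hand side equals
\[
\int_{t_1}^{t_2}\left(\pa_tv-X(v)\right)dt'+\int_{t_1}^{t_2}\left[X(v(t'))-X(\Phi_{t'-t_1}v(t_1))\right]dt' .
\]
The set $v([0,T])$ is compact in $H^3$. By Theorem~\ref{thm:IK}, the curves $t'\mapsto\Phi_{t'-t_1}v(t_1)$ are bounded in $H^3$, and hence Lipschitz in $H^1$, uniformly in $t_1$. The map $X:H^1\to H^{-1}$ is Lipschitz on bounded sets. Thus the second integral is $O((t_2-t_1)^2)$ in $H^{-1}$, with a constant that depends on $v$. We sum over a partition of $[0,t]$ and let its mesh tend to zero.
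\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

On a unit interval we have $\norm g_{L^4}^2\lesssim\norm g_{L^2}\norm g_{H^{1/2}}$. Since $u\in L^2_TL^2_x$, we also have $\norm u_{L^2_TL^2(y,y+1)}\to0$ as $|y|\to\infty$. Hence \eqref{eq:kato} implies \eqref{eq:L4}, and we assume the latter. By the symmetry $u(t,x)\mapsto u(-t,-x)$, it suffices to consider $t\geq0$. Let $M=1+\sup_t\norm{u(t)}_2$.

{\bf Step 1: Cutting off.} For $L\geq1$, let $0\leq\chi_L\leq1$ be a smooth function equal to $1$ on $[-L,L]$ and supported in $[-L-1,L+1]$. We choose it so that $\chi_L'$ is a sum of translates of two fixed bump functions. The transition regions have unit length, so that \eqref{eq:L4} applies to them. The function $u_L=\chi_Lu$ satisfies
\begin{equation}\label{eq:cutoff}
\pa_tu_L-X(u_L)=\mathcal B_Lu-\pa_x\left((\chi_L-\chi_L^2)u^2\right)+\chi_L'u^2,
\end{equation}
where
\[
\mathcal B_Lg=\chi_L\pa_x|D|g-\pa_x|D|(\chi_Lg)=-\pa_x[|D|,\chi_L]g-\chi_L'|D|g .
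\]
The last two terms in \eqref{eq:cutoff} are bounded in $H^{-1}$ by a multiple of $\norm{u(t)}^2_{L^4(L<|x|<L+1)}$. By \eqref{eq:L4}, they tend to zero in $L^1_TH^{-1}$ as $L\to\infty$.

Since $\big||\xi|-|\xi'|\big|\leq|\xi-\xi'|$, the norm of $[|D|,\chi_L]$ on $L^2$ is at most $\lVert\widehat{\chi_L'}\rVert_1\lesssim1$. Thus the operators $\mathcal B_L:L^2\to H^{-1}$ are uniformly bounded. If $g\in H^2$, then $\chi_Lg\to g$ in $H^2$, and so $\mathcal B_Lg\to0$ in $L^2$. By density, $\mathcal B_Lg\to0$ in $H^{-1}$ for every $g\in L^2$. By dominated convergence, the right-hand side of \eqref{eq:cutoff} tends to zero in $L^1_TH^{-1}$.

{\bf Step 2: Mollifying.} Let $\zeta_\nu\geq0$ be a standard mollifier in $x$, and let $v=\zeta_\nu*u_L$. Since $u$ is Lipschitz with values in $H^{-3}$, the function $v$ is Lipschitz with values in $H^3$. Moreover, $\norm{v(t)}_2\leq M$ and
\[
\pa_tv-X(v)=\zeta_\nu*\left(\pa_tu_L-X(u_L)\right)+\pa_x\left(v^2-\zeta_\nu*u_L^2\right).
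\]
For fixed $L$ we have $u_L\in L^2_TL^4_x$. Hence $v^2$ and $\zeta_\nu*u_L^2$ both converge to $u_L^2$ in $L^1_TL^2_x$ as $\nu\to0$. Choosing $L_j\to\infty$ and then $\nu_j\to0$ fast enough, we obtain functions $v_j$ such that
\[
\norm{\pa_tv_j-X(v_j)}_{L^1_TH^{-1}}\to0,\qquad v_j(t)\to u(t)\ \text{ in }L^2\text{ for every }t .
\]

{\bf Step 3: Conclusion.} We apply Lemma~\ref{lem:stability} to $v_j$ and let $j\to\infty$. By the continuity of the flow on $L^2$,
\[
(\Pi\Phi_{T+1-t}u(t))(i\eta)=(\Pi\Phi_{T+1}u(0))(i\eta)\qquad\text{for all }\eta\geq\eta_0 .
\]
Both sides are values of holomorphic functions, which must therefore coincide. A real function in $L^2$ is determined by its projection onto $L^2_+$, so $\Phi_{T+1-t}u(t)=\Phi_{T+1}u(0)$. Applying $\Phi_{t-T-1}$ gives $u(t)=\Phi_tu(0)$. \qed

\section{Continuum limit}

\subsection{General strategy}

We first extract weak limits of the profiles. The smoothing effect allows us to pass to the limit in the nonlinearity, and it is inherited by the limits. Theorem~\ref{thm:unique} then identifies them. Finally, we compare the conserved energy of the chain with the $L^2$ norms of the limits to obtain strong convergence.

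Throughout this section the data are bounded by $M$, and we drop the subscript in $(R_h,P_h)$. If $(R,P)(t)$ solves \eqref{eq:system}, then so does $(R,-P)(-t)$. The right-moving profile of the new solution is $w_h^-(-t)$. It is therefore enough to prove Theorem~\ref{thm:alpha}(i) for $w_h:=w_h^+$.

\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}(i)]
As before, a tilde denotes evaluation at $x+ct/\eps$.

{\bf Step 1: The approximate equation.} We separate the linear part of \eqref{eq:system}. For $0<|h\xi|<\pi$,
\[
\pa_t\widehat R=\frac{e^{ih\xi}-1}{h^\alpha}\,\widehat P,\qquad\pa_t\widehat P=-\frac{\Omega(h\xi)^2}{h^\alpha(e^{ih\xi}-1)}\,\widehat R+\widehat{\mathcal N},
\]
where $\mathcal N$ is the right-hand side of the second equation in \eqref{eq:system} with $F_m$ replaced by $F_m-J_m\rho_m$. On this range of frequencies, define
\[
Z=e^{ict\xi/\eps}\left(\Lambda_h\widehat R-\widehat P\right),\qquad\Lambda_h(\xi)=\frac{i\Omega(h\xi)}{e^{ih\xi}-1}.
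\]
A direct computation gives
\[
\pa_tZ=i\,\frac{ch\xi-\Omega(h\xi)}{h^\alpha}\,Z-e^{ict\xi/\eps}\,\widehat{\mathcal N}.
\]
By Lemma~\ref{lem:symbol}, $\Lambda_h\to c$ and $h^{-\alpha}(ch\xi-\Omega(h\xi))\to\kappa\xi|\xi|^{\alpha-1}$, uniformly on bounded sets. In particular, $Z-2c\,\widehat{w_h}\to0$ in $L^2_{\rm loc}(d\xi)$, uniformly in $t$.

Let $\varphi$ be real with $\widehat\varphi\in C_c^\infty$. By \eqref{eq:bernstein} and \eqref{eq:taylor},
\[
\ip{\wt{\mathcal N}}\varphi=-\sum_mB_m\int\wt\rho_m^{\,2}\,\frac{\delta_m\varphi}{mh}\,dx+O\big(h^{\alpha-\frac32}M^3\norm{\varphi'}_\infty\big).
\]
We conclude that, uniformly for $|t|\leq T$,
\begin{equation}\label{eq:approx}
\ip{w_h(t)-w_h(0)}\varphi=\int_0^t\Big[-\kappa\ip{w_h}{|D|^{\alpha-1}\varphi'}+\sum_m\frac{B_m}{2c}\int\wt\rho_m^{\,2}\,\frac{\delta_m\varphi}{mh}\,dx\Big]dt'+o(1).
\end{equation}
The bracket is bounded uniformly in $h$ and $t'$. The functions $\varphi$ are dense in real $L^2$, and $w_h(t)$ is bounded in $L^2$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which $w_h(t)\rightharpoonup u(t)$, uniformly on bounded time intervals. The limit $u:\R\to L^2$ is bounded and weakly continuous.

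{\bf Step 2: Strong local convergence.} Since $w_h=\frac12(\wt R-\wt P/c)$, the first term in \eqref{eq:smoothing} shows that
\begin{equation}\label{eq:polarized}
\wt R-w_h\to0\quad\text{and}\quad\wt P+cw_h\to0\qquad\text{in }L^2_{\rm loc}(\R^2).
\end{equation}
For $0<\nu\leq\frac12$, let $g^\nu(x)=\nu^{-1}\int_\nu^{2\nu}g(x+\sigma)\,d\sigma$. The second term in \eqref{eq:smoothing} and \eqref{eq:polarized} give
\[
\limsup_{h\to0}\norm{w_h-w_h^\nu}^2_{L^2_TL^2(y,y+1)}\lesssim_{M,T}\nu^{\alpha-1}.
\]
For fixed $\nu$, the functions $w_h^\nu$ are uniformly bounded and converge pointwise to $u^\nu$. Also $u^\nu\to u$ in $L^2_{\rm loc}(\R^2)$ as $\nu\to0$. It follows that $w_h\to u$ in $L^2_{\rm loc}(\R^2)$.

In particular $\wt P\to-cu$ in $L^2_{\rm loc}(\R^2)$. Fatou's lemma in the variable $\sigma$ and \eqref{eq:smoothing} now imply
\[
\sup_y\int_{-T}^T\int_y^{y+1}\int_0^1\frac{|u(t,x+\sigma)-u(t,x)|^2}{\sigma^\alpha}\,d\sigma\,dx\,dt<\infty .
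\]
As $0<\frac{\alpha-1}2<1$, this is the required bound in $L^2_TH^{(\alpha-1)/2}(y,y+1)$.

{\bf Step 3: The limit equation.} Fix $m$. Since $\wt R\to u$ in $L^2_{\rm loc}(\R^2)$ and $\wt\rho_m$ is an average of translates of $\wt R$ by at most $mh$, we also have $\wt\rho_m\to u$ in $L^2_{\rm loc}(\R^2)$. Moreover, $\norm{\wt\rho_m(t)}_2\lesssim M$, and $\delta_m\varphi/(mh)$ converges uniformly to $\varphi'$, which vanishes at infinity. Therefore
\[
\int_0^t\int\wt\rho_m^{\,2}\,\frac{\delta_m\varphi}{mh}\,dx\,dt'\to\int_0^t\ip{u^2}{\varphi'}\,dt' .
\]
The $m$-th term in \eqref{eq:approx} is $O(m^{-\alpha})$ uniformly in $h$, so we may sum these limits. Recalling \eqref{eq:constants}, we obtain
\[
\ip{u(t)-u(0)}\varphi=\int_0^t\left[-\kappa\ip u{|D|^{\alpha-1}\varphi'}+\lambda\ip{u^2}{\varphi'}\right]dt' .
\]
By density this holds for all $\varphi\in H^3$. Thus $u$ is a weak solution of \eqref{eq:limit} with the $+$ sign.
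\end{proof}

\subsection{Main argument}

We need one more lemma, which says that strong convergence can only fail through a loss of $L^2$ norm in the limit.

\begin{lem}\label{lem:energy}
Let $u_\pm$ be the limits along a subsequence as in Theorem~\ref{thm:alpha}(i), and suppose that $w_h^\pm(0)\to f_\pm$ in $L^2$. Then for all $t$,
\begin{equation}\label{eq:bessel}
\norm{u_+(t)}_2^2+\norm{u_-(t)}_2^2\leq\norm{f_+}_2^2+\norm{f_-}_2^2 .
\end{equation}
If $u_\pm\in C([-T,T],L^2)$ and equality holds for $|t|\leq T$, then $w_h^\pm\to u_\pm$ in $C([-T,T],L^2)$ along the subsequence.
\end{lem}

\begin{proof}
Let $Y=(R,P)$, and let $Y^*=(R^*,P^*)$ be the pair whose profiles \eqref{eq:profiles} are $u_\pm$, that is,
\[
(R^*,P^*)(t,x)=(1,-c)\,u_+(t,x-ct/\eps)+(1,c)\,u_-(t,x+ct/\eps).
\]
The inner product associated with \eqref{eq:norm} satisfies
\[
(Y,Y^*)_h=2c^2\sum_\pm\ip{w_h^\pm}{u_\pm}+\ip R{(\mathcal J_h-c^2)R^*}.
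\]
The operators $\mathcal J_h-c^2$ commute with translations, are uniformly bounded, and tend to zero strongly. Hence the last term tends to zero for each $t$, and $(Y,Y^*)_h\to2c^2\sum_\pm\norm{u_\pm(t)}_2^2$. In the same way, $\norm{Y^*(t)}_h^2$ has the same limit and $\norm{Y(0)}_h^2\to2c^2\sum_\pm\norm{f_\pm}_2^2$. Using \eqref{eq:almost}, we find
\[
\lim_{h\to0}\norm{Y(t)-Y^*(t)}_h^2=2c^2\sum_\pm\left(\norm{f_\pm}_2^2-\norm{u_\pm(t)}_2^2\right).
\]
This proves \eqref{eq:bessel}. If $u_\pm\in C([-T,T],L^2)$, then their ranges are compact and all of the limits above are uniform in $t$. Since $\norm{w_h^\pm-u_\pm}_2\lesssim\norm{Y-Y^*}_h$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=2$ and take any sequence $h\to0$. By Theorem~\ref{thm:alpha}(i), a subsequence of $w_h^\pm$ converges to weak solutions of \eqref{eq:limit} with data $f_\pm$ which satisfy \eqref{eq:kato} for every $T$. After rescaling to \eqref{eq:BO}, Theorem~\ref{thm:unique} shows that these solutions are $u_\pm$. The limit does not depend on the subsequence, which proves (i).

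By Theorem~\ref{thm:IK}, the functions $u_\pm$ are continuous in $L^2$ and their norms are constant in time. Thus equality holds in \eqref{eq:bessel}, and Lemma~\ref{lem:energy} gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alpha}(ii)}

We use the classical relative energy argument, see \cite{Daf}. Let $u_\pm$ be the limits along any subsequence as in part (i), and let $f_\pm=U_\pm(0)$. We have $U_\pm\in C([-T,T],H^3)\cap C^1([-T,T],L^2)$, so $U_\pm$ is an admissible test function after mollification in $x$. In the derivative of $\ip{u_\pm}{U_\pm}$ the dispersive terms cancel. Since $\int U_\pm^2\,\pa_xU_\pm\,dx=0$, removing the mollification gives
\[
\ip{u_\pm(t)}{U_\pm(t)}=\norm{f_\pm}_2^2\pm\lambda\int_0^t\int(u_\pm-U_\pm)^2\,\pa_xU_\pm\,dx\,dt' .
\]
We also have $\norm{U_\pm(t)}_2=\norm{f_\pm}_2$. By \eqref{eq:bessel}, the quantity $\Delta(t)=\sum_\pm\norm{u_\pm(t)-U_\pm(t)}_2^2$ satisfies
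\[
\Delta(t)\leq2|\lambda|\,\max_\pm\norm{\pa_xU_\pm}_{L^\infty_TL^\infty_x}\Big|\int_0^t\Delta(t')\,dt'\Big| .
\]
Gronwall's inequality yields $u_\pm=U_\pm$ on $[-T,T]$. Lemma~\ref{lem:energy} then gives strong convergence along the subsequence, and hence for the whole family. \qed

\end{document}
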